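\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Componentwise linear symbolic powers of cover ideals]
{Componentwise linear symbolic powers of cover ideals and
sequentially $S_2$ cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent For every $k\ge 2$ we determine the graphs $G$ whose cover
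ideal $J(G)$ has a componentwise linear $k$th symbolic power. We call
$G$ cut decomposable if, for each maximal independent set $M$, the
bipartite graph formed by the edges meeting $M$ is vertex decomposable
or, equivalently, sequentially $S_2$. For even $k$, we prove that
$J(G)^{(k)}$ is componentwise linear if and only if $G$ is cut
decomposable, and that it then has linear quotients. For odd $k$, we
prove that $J(G)^{(k)}$ is componentwise linear if and only if $G$ is
cut decomposable and sequentially Cohen-Macaulay. The same statement
holds for linear quotients and shellability, and for componentwise
linearity in the first $r$ steps and the sequentially $S_r$ property.
In particular, all symbolic powers of $J(G)$ are componentwise linear as
soon as the third one is. We apply the criterion to cycles, to graphs
with whiskers and to flag triangulations of manifolds. Two questions
conclude the paper.
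\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V$, let $K$ be a
field, and put $R=K[x_v: v\in V]$. The cover ideal of $G$ and its
symbolic powers are
$$J(G)=\bigcap_{\{u,v\}\in E(G)}(x_u,x_v),\qquad
J(G)^{(k)}=\bigcap_{\{u,v\}\in E(G)}(x_u,x_v)^k .$$
By a theorem of Herzog and Hibi \cite[Theorem 2.1]{HH99}, $J(G)$ is
componentwise linear exactly when $G$ is sequentially Cohen-Macaulay.
Herzog, Hibi and Ohsugi \cite{HHO} began the study of componentwise
linearity for the powers of $J(G)$. Here we solve the problem of
describing the graphs $G$ for which $J(G)^{(k)}$ is componentwise
linear. For this problem see \cite{SF21}, \cite{SS} and the survey of
H\`a and Van Tuyl \cite{HV}.

Seyed Fakhari showed that all $J(G)^{(k)}$ have linear quotients when
$G$ is Cohen-Macaulay and very well-covered \cite{SF18}, and later he
described the graphs for which $J(G)^{(k)}$ has a linear resolution
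\cite{SF21}. Sufficient conditions for componentwise linearity, obtained
by attaching whiskers or cliques to a graph, were found by Dung, Hien,
Nguyen and Trung \cite{DHNT}, by Selvaraja \cite{Sel}, and by Gu, H\`a
and Skelton \cite{GHS}. Kumar and Kumar \cite{KK} treated trees and vertex
decomposable unicyclic graphs. The most general results known to us are
those of Selvaraja and Skelton \cite{SS}. They attach a spanning bipartite
subgraph to a vertex decomposable graph and use it as an obstruction.
They obtain a necessary and sufficient condition for the graphs $G$ such
that $G\setminus N[A]$ has a simplicial vertex for every non-maximal
independent set $A$, and in particular they settle the bipartite case.
Outside the class of cover ideals, Ahmed and Namiq \cite{AN} have recently
shown that componentwise linearity can fail for the second symbolic power
of a matroidal ideal.

Our starting point is the work of Haghighi, Terai, Yassemi and
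Zaare-Nahandi \cite{HTYZ}. They proved that $G$ is sequentially $S_r$
exactly when $J(G)$ is componentwise linear in the first $r$ steps, and
that for a bipartite graph the case $r=2$ already forces vertex
decomposability. We apply this to the \emph{cuts} of an arbitrary graph.
The cut of a maximal independent set $M$ is the bipartite graph formed by
the edges meeting $M$, and we call $G$ \emph{cut decomposable} if all its
cuts are vertex decomposable. This property can be tested by looking for
vertices of degree one (see Theorem \ref{thm:leaf}). It is necessary for
$J(G)^{(k)}$, $k\ge2$, to be componentwise linear even in the first two
steps (see Proposition \ref{prop:necessary}). This extends the
obstruction of Selvaraja and Skelton to all graphs and all cuts.

The main result says that there is only one other obstruction, and that
it occurs only for odd exponents (see Theorem \ref{thm:main}). If
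$k\ge 2$ is even, then $J(G)^{(k)}$ is componentwise linear if and only
if $G$ is cut decomposable, and in that case it has linear quotients. If
$k\ge 3$ is odd, then $J(G)^{(k)}$ is componentwise linear if and only if
$G$ is cut decomposable and sequentially Cohen-Macaulay. We also decide
when $J(G)^{(k)}$ has linear quotients and when it is componentwise linear
in the first $r$ steps. It follows that the third symbolic power controls
all the others (see Corollary \ref{cor:all}).

The dependence on parity is real. For an odd cycle of length at least
$7$, the componentwise linear symbolic powers are exactly the even ones
(see Theorem \ref{thm:cycles}). If the independence complex of $G$
triangulates a closed manifold, then all even symbolic powers have linear
quotients, while the behavior of the odd ones can depend on the field
(see Corollary \ref{cor:manifold}).

We close with two questions, one on unequal exponents and one on ideals
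of larger height.

\section{Criteria for cut decomposable graphs}

This section contains the combinatorial part of the paper. We first
express cut decomposability in terms of closed independent sets. We then
show that the closed independent sets of a cut decomposable graph can be
partitioned into intervals, in the manner of a shelling.\\

For $X\subseteq V$, let $N(X)$ be the set of vertices having a neighbor
in $X$, and put $N[X]=X\cup N(X)$. The independent sets of $G$ form a
simplicial complex $\Delta_G$. We call $G$ vertex decomposable, shellable,
sequentially Cohen-Macaulay or sequentially $S_r$ when $\Delta_G$ has that
property. The first two notions are taken in the nonpure sense. A complex
is sequentially $S_r$ precisely when all its pure skeletons satisfy Serre's
condition $S_r$ \cite[Theorem 2.6]{HTYZ}. We rely on the following result,
which builds on work of Van Tuyl and Villarreal \cite{VV} and of Van Tuyl
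\cite{VT}.

\begin{thm}[{\cite[Corollary 4.8]{HTYZ}}]\label{thm:bipartite}
For a bipartite graph $B$ the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is vertex decomposable.
\item[(ii)] $B$ is sequentially $S_2$.
\item[(iii)] For every independent set $F$ of $B$, the graph
$B\setminus N_B[F]$ is empty or has a vertex of degree at most one.
\end{enumerate}
\end{thm}

\begin{defn}
Let $M$ be a maximal independent set of $G$. The cut $G_M$ is the
bipartite graph on $V$ whose edges are the edges of $G$ that meet $M$.
The graph $G$ is cut decomposable if every cut of $G$ is vertex
decomposable.
\end{defn}

For an independent set $Y$ put
$$\cl(Y)=\{v\in V: N(v)\subseteq N(Y)\}.$$
This set contains $Y$ and satisfies $N(\cl(Y))=N(Y)$. It is disjoint from
$N(Y)$, because a vertex of $N(Y)$ has a neighbor in $Y$ and
$Y\cap N(Y)=\emptyset$. Hence $\cl(Y)$ is independent. We say that $Y$ is
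\emph{closed} if it is independent and $\cl(Y)=Y$. Since $\cl$ preserves
inclusions, an intersection of closed sets is closed. The sets $\cl(Y)$
and the maximal independent sets are closed.

A \emph{private neighbor} of $v\in Y$ is a vertex whose only neighbor in
$Y$ is $v$. Let $\ex(Y)$ be the set of elements of $Y$ that have a private
neighbor. If $Y$ is closed and $v\in\ex(Y)$, then $Y\setminus\{v\}$ is
closed, since its closure lies in $Y$ and does not contain $v$.

For closed sets $A\subseteq Y$, let $B(A,Y)$ be the bipartite graph with
parts $Y\setminus A$ and $N(Y)\setminus N(A)$ whose edges are the edges
of $G$ between these parts. It has no isolated vertices. Indeed, a vertex
of $Y\setminus A$ has a neighbor outside $N(A)$ because $A$ is closed, and
a vertex of $N(Y)\setminus N(A)$ has a neighbor in $Y$ but none in $A$.

\begin{thm}\label{thm:leaf}
For a graph $G$ the following are equivalent:
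\begin{enumerate}
\item[(i)] $G$ is cut decomposable.
\item[(ii)] Every cut of $G$ is sequentially $S_2$.
\item[(iii)] For all closed sets $A\subsetneq Y$, the graph $B(A,Y)$ has
a vertex of degree one.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:bipartite}, (i) and (ii) are equivalent.

(i) $\Rightarrow$ (iii): Choose a maximal independent set $M\supseteq Y$
and put
$$F=A\cup \bigl(V\setminus (M\cup N(Y))\bigr).$$
This set is independent in $G_M$, since $N(A)\subseteq N(Y)$. Delete $F$
and its neighbors from $G_M$. The vertices left outside $M$ are those of
$N(Y)\setminus N(A)$. The vertices left in $M$ are the $v\notin A$ with
$N(v)\subseteq N(Y)$, that is, those of $Y\setminus A$. Thus the remaining
graph is $B(A,Y)$. It is nonempty and has no isolated vertices, so it has
a vertex of degree one by Theorem \ref{thm:bipartite}.

(iii) $\Rightarrow$ (i): Let $M$ be a maximal independent set and let $F$
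be independent in $G_M$. Put $A=\cl(F\cap M)$ and
$Y=M\setminus N(F\setminus M)$. We have $\cl(Y)\subseteq M$, and no vertex
of $\cl(Y)$ is adjacent to $F\setminus M$ because $N(Y)$ misses
$F\setminus M$. Hence $Y$ is closed. It contains $F\cap M$, and therefore
$A$. Deleting $F$ and its neighbors from $G_M$ leaves the bipartite graph
with parts $Y\setminus F$ and $V\setminus(M\cup F\cup N(A))$, which is
$B(A,Y)$ together with isolated vertices. If this graph is nonempty, it
has a vertex of degree at most one. By Theorem \ref{thm:bipartite}, $G_M$
is vertex decomposable.
\end{proof}

\begin{cor}\label{cor:link}
If $G$ is cut decomposable, then so is $G\setminus N[v]$ for every vertex
$v$.
\end{cor}

\begin{proof}
Let $A\subsetneq Y$ be closed in $G\setminus N[v]$. Then $A\cup\{v\}$ and
$Y\cup\{v\}$ are closed in $G$, and they define the same bipartite graph
as $A$ and $Y$. Now apply Theorem \ref{thm:leaf}.
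\end{proof}

The vertices of degree one give a strict form of Hall's condition.

\begin{lem}\label{lem:hall}
Let $G$ be cut decomposable and let $A\subseteq S$ be closed sets. Suppose
that every vertex of $N(S)\setminus N(A)$ has at least two neighbors in
$S$. Then
$$|N(Q)\cap S|>|Q| \quad\text{for every nonempty }
Q\subseteq N(S)\setminus N(A).$$
\end{lem}

\begin{proof}
We use induction on $|S\setminus A|$. For $A=S$ there is nothing to prove.
Otherwise $B(A,S)$ has a vertex $y$ of degree one, and the hypothesis
forces $y\in S\setminus A$. Let $p$ be the only neighbor of $y$ outside
$N(A)$ and put $A'=\cl(A\cup\{y\})$. Then $A\subsetneq A'\subseteq S$ and
$N(A')=N(A)\cup\{p\}$. By induction the inequality holds when $p\notin Q$.
It holds for $Q=\{p\}$ by hypothesis. In the remaining case, it holds for
$Q\setminus\{p\}$, and $y$ lies in $N(Q)\cap S$ but not in
$N(Q\setminus\{p\})$. Hence it holds for $Q$.
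\end{proof}

For an independent set $X$ put $\varphi(X)=|N(X)|-|X|$. Fix
$W\subseteq V$, and let $\Y$ be the family of closed sets $Y$ with
$N(Y)\subseteq W$. Choose a total order $\prec$ on $\Y$ such that
$Y\prec Y'$ whenever $(\varphi(Y),|Y|)$ is lexicographically smaller than
$(\varphi(Y'),|Y'|)$. For $Y\in\Y$, let $\pi(Y)$ be the first member of
$\Y$ that contains $Y$. We call $S\in\Y$ \emph{stable} if $\pi(S)=S$.
Every set $\pi(Y)$ is stable.

The next proposition shows that the fibers of $\pi$ are intervals. The
exchange in the proof of part (b) is borrowed from the theory of critical
independent sets (see \cite{NT}, \cite{BT}).

\begin{prop}\label{prop:intervals}
Let $G$ be cut decomposable and let $S\in\Y$ be stable.
\begin{enumerate}
\item[(a)] If $v\in\ex(S)$, then $S\setminus\{v\}\in\Y$ and
$S\setminus\{v\}\prec S$.
\item[(b)] If $T\in\Y$ contains $\ex(S)$, then $S\preceq T$.
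\item[(c)] A set $Y\in\Y$ satisfies $\pi(Y)=S$ if and only if
$\ex(S)\subseteq Y\subseteq S$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The set $S\setminus\{v\}$ is closed and has fewer neighbors than $S$.
Thus $\varphi(S\setminus\{v\})\le\varphi(S)$, and $S\setminus\{v\}$ has
smaller cardinality.

(b) If $S\subseteq T$, this follows from stability. Otherwise $A=S\cap T$
is a closed proper subset of $S$ containing $\ex(S)$. No vertex of
$N(S)\setminus N(A)$ has exactly one neighbor in $S$, since that neighbor
would belong to $\ex(S)\subseteq A$. Hence Lemma \ref{lem:hall} applies.
Put
$$Q_1=T\cap N(S),\qquad Q_2=N(S)\setminus N(T).$$
Both sets lie in $N(S)\setminus N(A)$, because $T$ is independent and
contains $A$. We have $N(Q_1)\subseteq N(T)$ and
$N(Q_2)\cap S\subseteq S\setminus T$, and $S\setminus T$ is nonempty.
Therefore
\begin{equation}\label{eq:hall}
|Q_1|\le |N(T)\cap S|,\qquad |Q_2|<|S\setminus T|.
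\end{equation}
The set $T^*=S\cup(T\setminus Q_1)$ is independent and has
$|T|-|Q_1|+|S\setminus T|$ elements. Its neighbors lie in $N(S)\cup N(T)$
and outside $S$, hence in $(N(T)\setminus S)\cup Q_2$. By \eqref{eq:hall},
$$\varphi(T^*)\le\varphi(T)-|N(T)\cap S|+|Q_1|+|Q_2|-|S\setminus T|
<\varphi(T).$$
Now $\cl(T^*)$ belongs to $\Y$ and contains $S$. As $S$ is stable,
$$\varphi(S)\le\varphi(\cl(T^*))\le\varphi(T^*)<\varphi(T),$$
and so $S\prec T$.

(c) Suppose $\pi(Y)=S$. Then $Y\subseteq S$, and by (a) the set $Y$ is
not contained in $S\setminus\{v\}$ for any $v\in\ex(S)$. Conversely,
suppose $\ex(S)\subseteq Y\subseteq S$. Then $\pi(Y)\preceq S$ by the
definition of $\pi$, and $S\preceq\pi(Y)$ by (b).
\end{proof}

\section{Symbolic powers of cover ideals of cut decomposable graphs}

In this section we prove the main theorem. We consider the generators of
$J(G)^{(k)}$ that divide a given monomial. Two special choices of this
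monomial yield the necessary conditions. Their sufficiency is proved by
induction over all choices, with the help of Proposition
\ref{prop:intervals}.\\

Let $I\subseteq R$ be a monomial ideal, and let $I_{\langle d\rangle}$ be
the ideal generated by its elements of degree $d$. Following \cite{HTYZ},
$I$ is \emph{componentwise linear in the first $r$ steps} if
$\beta_{i,j}(I_{\langle d\rangle})=0$ for all $d$, all $i<r$ and all
$j\ne i+d$. It is \emph{componentwise linear} if this holds for every $r$.
It has \emph{linear quotients} if its minimal monomial generators have an
order $u_1,\ldots,u_m$ in which each ideal $(u_1,\ldots,u_{j-1}):u_j$ is
generated by variables. The zero ideal and the unit ideal are considered
to have all these properties.

Alexander duality translates these properties for $J(G)$. This ideal has
linear quotients if and only if $G$ is shellable
\cite[Proposition 8.2.5]{HH}. It is componentwise linear if and only if
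$G$ is sequentially Cohen-Macaulay \cite[Theorem 2.1]{HH99}. For $r\ge2$,
it is componentwise linear in the first $r$ steps if and only if $G$ is
sequentially $S_r$ \cite[Corollary 3.3]{HTYZ}.

From now on, (P) denotes either the property of having linear quotients
or the property of being componentwise linear in the first $r$ steps, for
a fixed $r\ge 2$.

For $a\in\NN^V$ we write $|a|=\sum_v a_v$. We write $\one_F$ for the
characteristic vector of $F\subseteq V$, and $e_v=\one_{\{v\}}$. Let
$I_{\le d}$ be generated by the minimal generators of $I$ of degree at
most $d$. For $b\in\NN^V$, let $I|_b$ be generated by the minimal
generators of $I$ that divide $x^b$. By \cite[Theorem 1.34]{MS},
\begin{equation}\label{eq:betti}
\beta_{i,a}(I)=\dim_K\widetilde H_{i-1}(\Gamma_a(I);K),\qquad
\Gamma_a(I)=\{F\subseteq\supp a: x^{a-\one_F}\in I\}.
\end{equation}

The next three lemmas are versions of standard tools, adapted to the
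first $r$ steps. The second is the restriction lemma of Herzog, Hibi and
Zheng \cite{HHZ}, and the third is a mapping cone argument.

\begin{lem}\label{lem:truncation}
A monomial ideal $I$ is componentwise linear in the first $r$ steps if and
only if $\beta_{i,j}(I_{\le d})=0$ for all $d$, all $i<r$ and all $j>i+d$.
\end{lem}

\begin{proof}
A monomial lies in $I_{\langle d\rangle}$ exactly when it lies in
$I_{\le d}$ and has degree at least $d$. Hence
$\Gamma_a(I_{\langle d\rangle})$ consists of the faces of
$\Gamma_a(I_{\le d})$ with at most $|a|-d$ elements. If $|a|>i+d$, the two
complexes have the same faces with at most $i+1$ elements, so
$\beta_{i,a}(I_{\langle d\rangle})=\beta_{i,a}(I_{\le d})$ by
\eqref{eq:betti}. If $|a|<i+d$, then
$\beta_{i,a}(I_{\langle d\rangle})=0$ in any case.
\end{proof}

It follows that (P) is not affected by multiplying an ideal by a monomial
or by adjoining new variables to the ring.

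\begin{lem}\label{lem:restriction}
If $I$ has {\rm (P)}, then so does $I|_b$ for every $b\in\NN^V$.
\end{lem}

\begin{proof}
Suppose that $I$ has linear quotients. Let $u'$ precede $u$, where both
divide $x^b$. There are a variable $x$ and a generator $u''$ preceding $u$
such that $u''$ divides $xu$ and $xu$ divides $\lcm(u,u')$. Then $u''$
divides $x^b$ as well. Thus $I|_b$ has linear quotients in the induced
order.

For the other property, note that $(I|_b)_{\le d}=(I_{\le d})|_b$. The
Betti numbers of this ideal vanish in multidegrees $a\not\le b$. By
\eqref{eq:betti} they agree with those of $I_{\le d}$ in multidegrees
$a\le b$. Now apply Lemma \ref{lem:truncation}.
\end{proof}

\begin{lem}\label{lem:gluing}
Let the minimal generators of $I$ be partitioned into sets
$\G_1,\ldots,\G_m$, and put $I_j=(\G_j)$. Suppose that for each $j$ there
is a set $D_j$ of variables with the following properties.
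\begin{enumerate}
\item[(a)] Each $x\in D_j$ has the same exponent in all elements of $\G_j$.
\item[(b)] If $u\in\G_j$ and $x\in D_j$, then $xu\in I_1+\cdots+I_{j-1}$.
\item[(c)] If $u\in\G_j$ and $u'\in\G_h$ with $h<j$, then some $x\in D_j$
has a larger exponent in $u'$ than in $u$.
\end{enumerate}
If every $I_j$ has {\rm (P)}, then $I$ has {\rm (P)}.
\end{lem}

\begin{proof}
Fix $j$ and put $L=I_1+\cdots+I_{j-1}$. By (b) and (c) we have
$L:u=(D_j)$ for every $u\in\G_j$. Hence, if all the $I_j$ have linear
quotients, we may concatenate their orders.

Now suppose that all the $I_j$ are componentwise linear in the first $r$
steps. Fix $d$ and put $H=(I_j)_{\le d}$. We claim that
$L_{\le d}\cap H=(D_j)H$. The inclusion $\subseteq$ follows from (c). For
the converse, let $u\in\G_j$ have degree at most $d$ and let $x\in D_j$.
By (b), $xu$ is divisible by a generator $u'$ of $L$. Since $u$ and $u'$
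are minimal generators of $I$, we have $u'\neq xu$. Thus
$\deg u'\le\deg u\le d$, and the claim follows. We obtain an exact sequence
$$0\to L_{\le d}\to (L+I_j)_{\le d}\to H/(D_j)H\to 0 .$$
By (a), $H$ is a monomial times an ideal whose generators do not involve
the variables in $D_j$. So $D_j$ is a regular sequence on $H$, and
tensoring with the Koszul complex on $D_j$ gives
$$\beta_{i,i+t}(H/(D_j)H)=\sum_{h\ge0}\binom{|D_j|}{h}
\beta_{i-h,\,i-h+t}(H).$$
This is zero for $i<r$ and $t>d$, by Lemma \ref{lem:truncation}. Induction
on $j$ gives the same vanishing for $I_{\le d}$.
\end{proof}

Taking the $\G_j$ to be singletons, we recover the known fact that an
ideal with linear quotients is componentwise linear \cite{JZ}. In
particular, (P) always implies componentwise linearity in the first two
steps.\\

A \emph{$k$-cover} of $G$ is a vector $c\in\NN^V$ with $c_u+c_v\ge k$ for
every edge $\{u,v\}$. The minimal generators of $J(G)^{(k)}$ are the
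monomials $x^c$ with $c$ a minimal $k$-cover. A vector $c\in\NN^V$ is a
minimal $k$-cover if and only if
\begin{equation}\label{eq:minimal}
c_v=\max\bigl(\{0\}\cup\{k-c_u: u\in N(v)\}\bigr)
\quad\text{for all } v\in V .
\end{equation}
In particular, its entries are at most $k$. Let $\C(G,k,b)$ be the set of
minimal $k$-covers $c\le b$, and put
$$J(G,k,b)=J(G)^{(k)}|_b=(x^c: c\in\C(G,k,b)).$$

\begin{prop}\label{prop:necessary}
Let $k\ge 2$ and suppose that $J(G)^{(k)}$ has {\rm (P)}. Then $G$ is cut
decomposable. If $k$ is odd, then in addition $J(G)$ has {\rm (P)}.
\end{prop}

\begin{proof}
Isolated vertices affect neither the ideals nor cut decomposability, so we
may assume that there are none. Let $M$ be a maximal independent set and
let $p=\lfloor k/2\rfloor\ge1$. Put $b_v=p$ for $v\in M$ and $b_v=k+1-p$
for $v\notin M$. Every vertex lies on an edge $\{u,v\}$ of $G_M$, and on
such an edge $b_u+b_v=k+1$. Hence every $k$-cover $c\le b$ has the form
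$c=b-\one_V+\one_C$, where $C$ is a vertex cover of $G_M$. Conversely,
every such vector is a $k$-cover. Indeed, both ends of an edge that misses
$M$ have entry at least $k-p$, and $2(k-p)\ge k$. Therefore
$$J(G,k,b)=x^{b-\one_V}J(G_M).$$
By Lemma \ref{lem:restriction}, $J(G_M)$ has (P), so $G_M$ is sequentially
$S_2$. By Theorem \ref{thm:leaf}, $G$ is cut decomposable.

If $k$ is odd, take $b=\frac{k+1}{2}\one_V$. The same reasoning gives
$J(G,k,b)=x^{b-\one_V}J(G)$, and so $J(G)$ has (P).
\end{proof}

Two observations prepare the converse. First, let $k\ge1$, let $b$ be a
$k$-cover, and let $v$ be a vertex which is isolated or has $b_v=0$. Every
$c\in\C(G,k,b)$ vanishes at $v$ and equals $k$ on $N(v)$. By
\eqref{eq:minimal}, restriction to $G\setminus N[v]$ gives
\begin{equation}\label{eq:link}
J(G,k,b)=\Bigl(\prod_{u\in N(v)}x_u^k\Bigr)\,J(G\setminus N[v],k,b'),
\end{equation}
where $b'$ is the restriction of $b$. Taking $k=1$ and $b=\one_V-e_v$, we
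see from Lemma \ref{lem:restriction} that (P) passes from $J(G)$ to
$J(G\setminus N[v])$.

Second, for $k\ge 1$ and a minimal $k$-cover $c$, put
$Y(c)=\{v: c_v=0\}$. This set is independent, and \eqref{eq:minimal} shows
that
\begin{equation}\label{eq:zeros}
Y(c)\ \text{is closed}\quad\text{and}\quad N(Y(c))=\{v: c_v=k\}.
\end{equation}

\begin{prop}\label{prop:sufficient}
Let $G$ be cut decomposable and let $k\ge0$. If $k$ is odd, assume that
$J(G)$ has {\rm (P)}. Then $J(G,k,b)$ has {\rm (P)} for every $b\in\NN^V$.
\end{prop}

\begin{proof}
We use induction on $|V|+|b|$, for all $G$ and $k$ at once. The assertion
is trivial if $k=0$ or $V=\emptyset$, and for $k=1$ it is Lemma
\ref{lem:restriction}. So let $k\ge2$ and $V\neq\emptyset$, and put
$\C=\C(G,k,b)$. Lowering the entries of $b$ that exceed $k$ to $k$ does not
change $\C$, so we may assume $b\le k\one_V$. We may also assume
$\C\ne\emptyset$, and then $b$ is a $k$-cover.

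Suppose that some vertex $v$ is isolated or has $b_v=0$. The graph
$G\setminus N[v]$ satisfies the hypotheses, by Corollary \ref{cor:link} and
the remark after \eqref{eq:link}. Hence the assertion follows from
\eqref{eq:link} by induction. From now on, $G$ has no isolated vertices and
$b\ge\one_V$. Put
$$W=\{v\in V: b_v=k\}.$$

\smallskip
Case I. Some vertex $z$ of degree one has its neighbor $w$ in $W$.

Every $c\in\C$ satisfies $c_z=k-c_w$. For $0\le j\le k$ let
$\C_j=\{c\in\C:c_w=j\}$. Then $\C_j=\C(G,k,b^j)$, where $b^j_w=j$,
$b^j_z=\min(b_z,k-j)$, and $b^j$ agrees with $b$ elsewhere. Since
$b_w+b_z>k$, we have $|b^j|<|b|$. By induction, the ideal defined by $\C_j$
has (P).

We apply Lemma \ref{lem:gluing} to $\C_k,\C_{k-1},\ldots,\C_0$ in this
order, omitting empty sets. We attach no variable to $\C_k$ and the
variable $x_w$ to each of the others. Conditions (a) and (c) are clear. For
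(b), let $c\in\C_j$ with $j<k$. Then $c+e_w-e_z$ is a $k$-cover, and it is
at most $b$ because $b_w=k$. A minimal $k$-cover $c'\le c+e_w-e_z$ belongs
to $\C$ and has $c'_z<k-j$. Hence $c'_w>j$, and $x^{c'}$ divides $x_wx^c$,
as required.

\smallskip
Case II. No vertex of degree one has its neighbor in $W$.

Let $\Y$, $\prec$ and $\pi$ be defined for this $W$ as in Section 2. By
\eqref{eq:zeros}, $Y(c)\in\Y$ for every $c\in\C$. Thus $\C$ is the disjoint
union of the sets
$$\C_S=\{c\in\C:\pi(Y(c))=S\},\qquad S\in\Y\ \text{stable}.$$
By Proposition \ref{prop:intervals}(c), $c\in\C$ belongs to $\C_S$ if and
only if $\ex(S)\subseteq Y(c)\subseteq S$. Since $S$ is closed, the second
inclusion is equivalent to $N(Y(c))\subseteq N(S)$. By \eqref{eq:zeros}, it
means that $c_v\le k-1$ for all $v\notin N(S)$. Hence $\C_S=\C(G,k,b^S)$,
where
$$b^S_v=\begin{cases}
0 & \text{if } v\in\ex(S),\\
b_v & \text{if } v\in N(S),\\
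\min(b_v,k-1) & \text{otherwise.}
\end{cases}$$

We show that the ideal defined by $\C_S$ has (P). Suppose first that
$S\neq\emptyset$. The empty set is closed, as $G$ has no isolated vertices.
By Theorem \ref{thm:leaf}, $B(\emptyset,S)$ has a vertex of degree one.
This vertex is not in $S$, for otherwise it would have degree one in $G$
and its neighbor would lie in $N(S)\subseteq W$. So it is a private
neighbor of an element of $S$, and $\ex(S)\ne\emptyset$. Since
$b\ge\one_V$, we get $|b^S|<|b|$, and the induction hypothesis applies.

Suppose next that $S=\emptyset$. The elements of $\C_\emptyset$ have all
their entries between $1$ and $k-1$. By \eqref{eq:minimal}, the map
$c\mapsto c-\one_V$ is a bijection from $\C_\emptyset$ onto
$\C(G,k-2,b^\emptyset-\one_V)$. Here $|b^\emptyset-\one_V|<|b|$, and $k-2$
has the same parity as $k$. So the induction hypothesis applies again.

Finally, we apply Lemma \ref{lem:gluing} to the nonempty sets $\C_S$,
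ordered by $\prec$, with $D_S=\{x_v:v\in\ex(S)\}$. Condition (a) holds
because the elements of $\C_S$ vanish on $\ex(S)$.

For (c), let $c'\in\C_T$ with $T\prec S$. By Proposition
\ref{prop:intervals}(b), $T$ does not contain $\ex(S)$. Since
$Y(c')\subseteq T$, we have $c'_v>0$ for some $v\in\ex(S)$.

For (b), let $c\in\C_S$ and $v\in\ex(S)$, and let $p$ be a private neighbor
of $v$ with respect to $S$. Then $c_v=0$ and $c_p=k$. The other neighbors
of $p$ lie outside $S\supseteq Y(c)$, so their entries in $c$ are positive.
Hence $c+e_v-e_p$ is a $k$-cover, and it is at most $b$ because $b_v\ge1$.
Choose a minimal $k$-cover $c'\le c+e_v-e_p$. Then $c'\in\C$, and $x^{c'}$
divides $x_vx^c$. As $c'_v\le 1<k$, it follows from \eqref{eq:zeros} that
$$N(Y(c'))\subseteq N(Y(c))\setminus\{p\}\subseteq N(S)\setminus\{p\}.$$
Since $S$ is closed and $p$ is adjacent to $v$, this gives
$Y(c')\subseteq S\setminus\{v\}$. By Proposition \ref{prop:intervals}(a),
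$\pi(Y(c'))\preceq S\setminus\{v\}\prec S$. Thus $c'$ lies in an earlier
set of the partition, and the proof is complete.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a graph and let $k\ge2$.

If $k$ is even, the following are equivalent:
\begin{enumerate}
\item[(i)] $J(G)^{(k)}$ has linear quotients.
\item[(ii)] $J(G)^{(k)}$ is componentwise linear.
\item[(iii)] $J(G)^{(k)}$ is componentwise linear in the first two steps.
\item[(iv)] $G$ is cut decomposable.
\end{enumerate}

If $k$ is odd, the following hold:
\begin{enumerate}
\item[(a)] $J(G)^{(k)}$ has linear quotients if and only if $G$ is cut
decomposable and shellable.
\item[(b)] $J(G)^{(k)}$ is componentwise linear if and only if $G$ is cut
decomposable and sequentially Cohen-Macaulay.
\item[(c)] For $r\ge2$, $J(G)^{(k)}$ is componentwise linear in the first
$r$ steps if and only if $G$ is cut decomposable and sequentially $S_r$.
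\end{enumerate}
\end{thm}

\begin{proof}
We have $J(G)^{(k)}=J(G,k,k\one_V)$. By Propositions \ref{prop:necessary}
and \ref{prop:sufficient}, this ideal has (P) if and only if $G$ is cut
decomposable and, for odd $k$, $J(G)$ has (P). Componentwise linearity is
the conjunction of the properties (P) for all $r\ge 2$, so the same
equivalence holds for it. This proves the assertion for even $k$. For odd
$k$ it remains to use the three duality statements recalled at the
beginning of this section.
\end{proof}

\begin{cor}\label{cor:all}
For a graph $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $J(G)^{(k)}$ is componentwise linear for all $k\ge1$.
\item[(ii)] $J(G)^{(k)}$ is componentwise linear for some odd $k\ge3$.
\item[(iii)] $J(G)$ and $J(G)^{(2)}$ are componentwise linear.
\item[(iv)] $G$ is sequentially Cohen-Macaulay and cut decomposable.
\end{enumerate}
\end{cor}

\begin{proof}
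This follows from Theorem \ref{thm:main} and, for $k=1$, from
\cite[Theorem 2.1]{HH99}.
\end{proof}

\section{Some applications to graphs with whiskers, cycles and flag
manifolds}

We now apply Theorem \ref{thm:main} to three families of graphs. The first
two were studied with respect to the sequentially $S_r$ property in
\cite{HTYZ}. The third shows that the conditions of Theorem \ref{thm:main}
for odd exponents can be delicate even when cut decomposability is
automatic. We finish with two questions.\\

A vertex \emph{has a whisker} if it is adjacent to a vertex of degree one.
Gu, H\`a and Skelton \cite{GHS} showed that attaching whiskers to a set of
vertices meeting every cycle makes all symbolic powers of the cover ideal
componentwise linear. For even exponents, the odd cycles can be ignored.

\begin{prop}\label{prop:whisker}
Suppose that every even cycle of $G$, chordless or not, contains a vertex
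that has a whisker. Then $G$ is cut decomposable. Consequently,
$J(G)^{(k)}$ has linear quotients for every even $k$. For odd $k$, it is
componentwise linear if and only if $G$ is sequentially Cohen-Macaulay.
\end{prop}

\begin{proof}
Let $A\subsetneq Y$ be closed. If $B(A,Y)$ is a forest, it has a vertex of
degree one. Otherwise it contains an even cycle, and hence a vertex $v$
adjacent in $G$ to a vertex $z$ of degree one. If $v\in Y\setminus A$, then
$z\in N(Y)\setminus N(A)$. If $v\in N(Y)\setminus N(A)$, then
$z\in\cl(Y)=Y$ and $z\notin A$. In both cases $z$ is a vertex of degree one
in $B(A,Y)$. Now apply Theorems \ref{thm:leaf} and \ref{thm:main}.
\end{proof}

\begin{rem}
For $G$ to be sequentially $S_2$, whiskers on the chordless even cycles
suffice \cite[Theorem 4.9]{HTYZ}. They do not suffice in Proposition
\ref{prop:whisker}. Let $G$ be obtained from the complete graph on four
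vertices by deleting an edge $\{u,v\}$. Then $G$ is chordal, but the cut of
$\{u,v\}$ is a $4$-cycle. Hence $J(G)^{(k)}$ is not componentwise linear for
any $k\ge2$.
\end{rem}

\begin{thm}\label{thm:cycles}
Let $C_n$ be the cycle of length $n$ and let $k\ge2$.
\begin{enumerate}
\item[(i)] If $n=3$ or $n=5$, then $J(C_n)^{(k)}$ has linear quotients.
\item[(ii)] If $n\ge7$ is odd and $k$ is even, then $J(C_n)^{(k)}$ has
linear quotients.
\item[(iii)] If $n\ge7$ and $k$ are odd, then $J(C_n)^{(k)}$ is
componentwise linear in the first two steps but not in the first three.
\item[(iv)] If $n$ is even, then $J(C_n)^{(k)}$ is not componentwise linear
in the first two steps.
\end{enumerate}
\end{thm}

\begin{proof}
An odd cycle is cut decomposable by Proposition \ref{prop:whisker}. An even
cycle is one of its own cuts and has no vertex of degree at most one, so it
is not cut decomposable. The complexes $\Delta_{C_3}$ and $\Delta_{C_5}$
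are three points and a pentagon, and both are shellable. For odd $n\ge7$,
the graph $C_n$ is sequentially $S_2$ but not sequentially $S_3$
\cite[Theorem 4.1 and Proposition 4.2]{HTYZ}. All four assertions now follow
from Theorem \ref{thm:main}.
\end{proof}

Every flag complex, and in particular every barycentric subdivision, is the
independence complex of a graph.

\begin{cor}\label{cor:manifold}
Suppose that $\Delta_G$ is pure and that each of its faces of codimension
one lies in at least two facets. This holds, for example, if $\Delta_G$
triangulates a closed manifold. Then $J(G)^{(k)}$ has linear quotients for
every even $k$. For odd $k$, it is componentwise linear if and only if
$\Delta_G$ is Cohen-Macaulay over $K$.
\end{cor}

\begin{proof}
Let $A\subsetneq Y$ be closed. Choose $v\in Y\setminus A$ and a facet
$M\supseteq Y$. There is a vertex $p\notin M$ such that
$(M\setminus\{v\})\cup\{p\}$ is independent. Since $M$ is maximal, $p$ is
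adjacent to $v$. Thus $v$ is the only neighbor of $p$ in $Y$, and $p$ has
degree one in $B(A,Y)$. So $G$ is cut decomposable. A pure complex is
sequentially Cohen-Macaulay exactly when it is Cohen-Macaulay, and Theorem
\ref{thm:main} gives the result.
\end{proof}

By Reisner's criterion \cite{Rei}, if $\Delta_G$ triangulates a sphere, then
all symbolic powers of $J(G)$ are componentwise linear. If $\Delta_G$
triangulates the real projective plane, then the odd symbolic powers are
componentwise linear exactly when $\operatorname{char}K\ne2$. If $\Delta_G$
triangulates a torus, they are componentwise linear over no field. In all
three cases the even symbolic powers have linear quotients.\\

Our proof uses that all the primes $(x_u,x_v)$ carry the same exponent.
Intersections with unequal exponents were studied by Francisco, Migliore and
Nagel \cite{FMN} in the case of four variables, and by Francisco and Van Tuyl
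\cite{FV}.

\begin{ques}
Let $w$ assign a positive integer to each edge of $G$. Can the componentwise
linearity of $\bigcap_{\{u,v\}\in E(G)}(x_u,x_v)^{w(u,v)}$ be expressed
through the sequentially Cohen-Macaulay property of subgraphs of $G$
determined by $w$?
\end{ques}

Cover ideals are the squarefree monomial ideals whose minimal primes all have
height two. For them, Corollary \ref{cor:all} reduces infinitely many
conditions to the first two.

\begin{ques}
Let $h\ge3$. Is there a number $N(h)$ such that, for every squarefree
monomial ideal $I$ whose minimal primes all have height $h$, componentwise
linearity of $I^{(k)}$ for $k\le N(h)$ implies it for all $k$?
\end{ques}

\end{document}
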